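\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Na}{Na}
\DeclareMathOperator{\Kr}{Kr}
\newcommand{\oF}{\boldsymbol{\overline{F}}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\co}{\boldsymbol{c}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ts}{\tilde{\star}}
\newcommand{\step}[2]{\medskip\noindent
  \textbf{(#1) $\Rightarrow$ (#2).}}

\begin{document}

\title{Pr\"ufer $\star$--multiplication domains:\\
a short proof of the characterization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a semistar operation $\star$ on an integral domain, M.~Fontana,
P.~Jara and E.~Santos \cite{FJS} characterized the Pr\"ufer
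$\star$--multiplication property in five ways, by means of
localizations, of Nagata and Kronecker function rings, and of
cancellation and stability. We prove their theorem, in full
generality, by one cycle of six elementary implications, starting from
the axioms. The proof needs no content formula, no existence theorem
for valuation overrings, no description of the maximal ideals of the
Nagata ring and no theory of Kronecker function rings.
\end{abstract}

\section{Introduction}

Pr\"ufer domains can be recognized by an invertibility property, by
their localizations, by a cancellation law, or by their rings of
rational functions (cf.\ Gilmer's book \cite{G} and J.~Arnold
\cite{A}). Criteria of the same kind for Pr\"ufer $v$--multiplication
domains are due to M.~Griffin \cite{Gr}, J.~Arnold and J.~Brewer
\cite{AB} and B.G.~Kang \cite{K}, among others. The semistar
operations of A.~Okabe and R.~Matsuda \cite{OM} make it possible to
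treat these cases together, along with domains that are not integrally
closed. The resulting characterization of the \emph{Pr\"ufer
$\star$--multiplication domains} (P$\star$MDs) is the main theorem of
Fontana, Jara and Santos \cite[Theorem 3.1]{FJS}; see also \cite{GJS}
and the survey \cite[Theorem 15]{FL3}.

The proof in \cite{FJS} rests on the structure theory of the Nagata
ring $\Na(D,\star)$ and of the Kronecker function ring $\Kr(D,\star)$
\cite{FL1,FL2}. It uses the maximal ideals of the former, the
representation of the latter by $\star$--valuation overrings, an
auxiliary operation $\star_a$, and Kaplansky's theorem on
quasi--cancellation ideals. Parts and variants of the theorem have
been treated since. M.~Fontana and G.~Picozza \cite{FP} study
invertibility locally and in the Nagata ring. D.F.~Anderson,
M.~Fontana and M.~Zafrullah \cite[Theorem 1.1]{AFZ} relate the
P$\star$MD property and the local criterion to a content formula,
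through the Dedekind--Mertens lemma and the Gauss--Gilmer--Tsang
theorem. P.~Sahandi \cite{S} obtains a graded version, again with the
Dedekind--Mertens lemma and the maximal ideals of the Nagata ring.
Related accounts are given by F.~Halter-Koch \cite{HK}, G.W.~Chang
\cite{C} and J.~Elliott \cite{E}.

The aim of this paper is to show that none of these tools is needed.
With the conditions numbered as in \cite{FJS}, we follow the cycle
\[
\text{(i)}\Rightarrow\text{(vi)}\Rightarrow\text{(v)}\Rightarrow
\text{(ii)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)}\Rightarrow
\text{(i)}.
\]
The order is what makes the proof short. Stability is deduced directly
from invertibility. The equality of the two function rings is deduced
directly from the local condition, by clearing denominators. The
Pr\"ufer property of the Nagata ring then follows at once from that
equality. We do not even need to know that $\Kr(D,\star)$ is a ring.

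In Section 2 we give the definitions and prove the only lemma that we
use. In Section 3 we prove the theorem and draw its immediate
consequences. Several of the individual computations are classical,
and their sources are given in Remark~\ref{rk:sources}. The references
serve for attribution only: the proof assumes nothing beyond Zorn's
lemma and the first properties of localizations and valuation domains.

\section{Background results}

Throughout, $D$ is an integral domain with quotient field $K$. We
write $\oF(D)$ for the set of nonzero $D$--submodules of $K$ and
$\f(D)$ for the subset of the finitely generated ones. The
$D$--module generated by $a_1,\dots,a_k\in K$ is denoted by
$(a_1,\dots,a_k)$, and $F^{-1}:=\{z\in K\mid zF\subseteq D\}$.

A \emph{semistar operation} on $D$ is a map $E\mapsto E^\star$ of
$\oF(D)$ into itself such that, for $0\neq x\in K$ and $E,F\in\oF(D)$,
\[
(xE)^\star=xE^\star,\qquad
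E\subseteq F\Rightarrow E^\star\subseteq F^\star,\qquad
E\subseteq E^\star=(E^\star)^\star .
\]
Since $eF^\star=(eF)^\star\subseteq(EF)^\star$ for $0\neq e\in E$, we
have
\begin{equation}\label{eq:product}
(EF^\star)^\star=(EF)^\star .
\end{equation}
The operation is \emph{stable} if
$(E\cap F)^\star=E^\star\cap F^\star$ for all $E,F\in\oF(D)$. It is
\emph{e.a.b.} if $(EF)^\star\subseteq(EG)^\star$ implies
$F^\star\subseteq G^\star$ for all $E,F,G\in\f(D)$.

Set $E^{\star_f}:=\bigcup\{F^\star\mid F\in\f(D),\ F\subseteq E\}$.
The union is directed, so every finitely generated submodule of
$E^{\star_f}$ lies in one of its terms. It follows that $\star_f$ is a
semistar operation. It agrees with $\star$ on $\f(D)$, and $\star$ is
said to be \emph{of finite type} if $\star=\star_f$.

A nonzero ideal $I$ of $D$ is a \emph{quasi--$\star_f$--ideal} if
$I^{\star_f}\cap D=I$. Let $\calM(\star_f)$ be the set of maximal
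members of the family of proper quasi--$\star_f$--ideals. These are
prime ideals (Lemma~\ref{lm:dense} (b)), and one defines
\[
E^{\ts}:=\bigcap\{ED_Q\mid Q\in\calM(\star_f)\},
\]
an empty intersection being $K$.

We call a nonzero ideal $J$ of $D$ \emph{dense} if $1\in J^{\star_f}$
or, equivalently, if $J^{\star_f}=D^\star$. An ideal containing a
dense ideal is dense. In this language, $D$ is a \emph{P$\star$MD} if
$FF^{-1}$ is dense for every $F\in\f(D)$.

The following facts are standard (cf.\ \cite{FH,FL2}); we include the
proof.

\begin{lemma}\label{lm:dense}
Assume that $\star=\star_f$, and let $E\in\oF(D)$.
\begin{itemize}
\item[\rm(a)] If $J$ is dense, then $(JE)^\star=E^\star$ and $J$
contains a finitely generated dense ideal. A product of two dense
ideals is dense.
\item[\rm(b)] Every $Q\in\calM(\star)$ is prime. A nonzero ideal is
dense if and only if it lies in no $Q\in\calM(\star)$.
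\item[\rm(c)] An element $x\in K$ belongs to $E^{\ts}$ if and only if
$xJ\subseteq E$ for some dense $J$.
\item[\rm(d)] $\ts$ is a stable semistar operation of finite type, it
has the same dense ideals as $\star$, and $E^{\ts}\subseteq E^\star$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:product},
$(JE)^\star=(J^\star E)^\star=(D^\star E)^\star=E^\star$. Taking $E$
dense gives the last assertion. The remaining one holds because
$\star=\star_f$.

(b) A proper quasi--$\star$--ideal is not dense, and a nonzero
nondense ideal $I$ lies in the proper quasi--$\star$--ideal
$I^\star\cap D$. Hence $\calM(\star)$ is the set of maximal nonzero
nondense ideals. By (a), the union of a chain of nondense ideals is
not dense, so Zorn's lemma gives the second assertion. If
$Q\in\calM(\star)$ and $a,b\in D\setminus Q$, then $Q+abD$ contains
the dense ideal $(Q+aD)(Q+bD)$, and so $ab\notin Q$.

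(c) We have $x\in ED_Q$ if and only if the nonzero ideal
$\{d\in D\mid dx\in E\}$ is not contained in $Q$. Now apply (b).

(d) The axioms are clear from the definition of $\ts$, once we note
that $E^{\ts}D_Q=ED_Q$ for $Q\in\calM(\star)$. For the rest we use
(c). Taking $x=1$, we see that the dense ideals are the same, provided
that $\ts$ is of finite type. If $x\neq0$ and $xJ\subseteq E$ with $J$
dense, we may take $J$ finitely generated. Then $x\in(xJ)^{\ts}$, so
$\ts$ is indeed of finite type, and $x\in xJ^\star\subseteq E^\star$.
If also $xJ'\subseteq F$ with $J'$ dense, then
$xJJ'\subseteq E\cap F$, which proves stability.
\end{proof}

By (b), $\ts$ is also the operation obtained by intersecting over all
nonzero nondense primes, which is denoted by $(\star_f)_{sp}$ in
\cite{FJS}.

Let $X$ be an indeterminate and let $\co(f)$ be the $D$--module
generated by the coefficients of $f\in K[X]$. Set
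\[
N:=\{g\in D[X]\setminus\{0\}\mid \co(g)\text{ is dense}\}.
\]
By Lemma~\ref{lm:dense} (b), $N$ consists of the nonzero polynomials
lying in none of the prime ideals $Q[X]$, $Q\in\calM(\star_f)$. So $N$
is multiplicatively closed, and the \emph{Nagata ring} is
$\Na(D,\star):=D[X]_N$. The \emph{Kronecker function ring}
$\Kr(D,\star)$ is the subset of $K(X)$ formed by $0$ and by the
fractions $f/g$, with $f,g\in D[X]\setminus\{0\}$, such that
\[
(\co(f)\co(h))^\star\subseteq(\co(g)\co(h))^\star
\quad\text{for some } h\in D[X]\setminus\{0\}.
\]

Finally, let $p_1,\dots,p_k\in D[X]$ be nonzero and let $n$ exceed all
their degrees. We call $p:=p_1+X^np_2+\dots+X^{(k-1)n}p_k$ a
\emph{concatenation} of $p_1,\dots,p_k$. The summands have no monomial
in common, so
\begin{equation}\label{eq:concat}
p\in p_1D[X]+\dots+p_kD[X]
\quad\text{and}\quad
\co(p)=\co(p_1)+\dots+\co(p_k).
\end{equation}

\section{Characterization of P$\star$MDs}

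\begin{theorem}[Fontana--Jara--Santos]\label{th:main}
For any semistar operation $\star$ on an integral domain $D$, these
six conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $D$ is a P$\star$MD;
\item[\rm(ii)] for every $Q\in\calM(\star_f)$, the ring $D_Q$ is a
valuation domain;
\item[\rm(iii)] the ring $\Na(D,\star)$ is a Pr\"ufer domain;
\item[\rm(iv)] $\Na(D,\star)=\Kr(D,\ts)$;
\item[\rm(v)] the operation $\ts$ is e.a.b.;
\item[\rm(vi)] the operation $\star_f$ is both stable and e.a.b.
\end{itemize}
Moreover, the P$\star$MD and the P$\ts$MD properties coincide.
\end{theorem}

\begin{proof}
Every condition depends only on $\star_f$, so we assume that
$\star=\star_f$. The last assertion holds by Lemma~\ref{lm:dense} (d),
since $\star$ and $\ts$ have the same dense ideals.

\step{i}{vi}
Let $E,F,G\in\f(D)$ with $(EF)^\star\subseteq(EG)^\star$. Multiplying
by $E^{-1}$ and using \eqref{eq:product}, we get
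$(EE^{-1}F)^\star\subseteq(EE^{-1}G)^\star$. As $EE^{-1}$ is dense,
this says that $F^\star\subseteq G^\star$. So $\star$ is e.a.b.

Now let $E\in\oF(D)$ and $x\in E^\star$. Choose $F\in\f(D)$ with
$F\subseteq E$ and $x\in F^\star$, and set $G:=F+xD$, so that
$G^\star=F^\star$. The ideal $J:=FG^{-1}$ of $D$ satisfies
\[
J^\star=(GG^{-1})^\star=D^\star
\quad\text{and}\quad
xJ=F\,(xG^{-1})\subseteq F\subseteq E .
\]
Thus $x\in E^{\ts}$. By Lemma~\ref{lm:dense} (d), $\star=\ts$ and
$\star$ is stable.

\step{vi}{v}
Let $E\in\oF(D)$ and $0\neq x\in E^\star$, and set $J:=x^{-1}E\cap D$.
By stability, $J^\star=x^{-1}E^\star\cap D^\star$ contains $1$. Since
$xJ\subseteq E$, we get $x\in E^{\ts}$. Hence $\ts=\star$, which is
e.a.b.

\step{v}{ii}
Let $Q\in\calM(\star)$ and $0\neq x\in K$, and set $F:=(1,x)$. Since
$xF\subseteq(1,x,x^2,x^3)=(1,x^2)F$, cancelling $F$ gives
$x\in(1,x^2)^{\ts}\subseteq(1,x^2)D_Q$. So
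\[
dx=r+sx^2\quad\text{with } r,s\in D,\ d\in D\setminus Q .
\]
Set $y:=sx$. Both $y$ and $yx=dx-r$ lie in $F$, so $(1,y)F=DF$.
Cancelling $F$ again gives $y\in D^{\ts}\subseteq D_Q$. As $d$ is a
unit of the local ring $D_Q$, either $y$ or $d-y$ is a unit. In the
first case $x^{-1}=s/y\in D_Q$; in the second, $x=r/(d-y)\in D_Q$.

\step{ii}{iv}
If $g\in N$, then $\co(g)^{\ts}=D^{\ts}$. Taking $h=1$, we see that
$\Na(D,\star)\subseteq\Kr(D,\ts)$.

Conversely, let $z=f/g$ with
$(\co(f)\co(h))^{\ts}\subseteq(\co(g)\co(h))^{\ts}$, where
$f,g,h\in D[X]\setminus\{0\}$. Consider the nonzero ideal of
denominators
\[
A:=\{p\in D[X]\mid pz\in D[X]\}.
\]
Fix $Q\in\calM(\star)$, so that
$\co(f)\co(h)\subseteq\co(g)\co(h)D_Q$. In the valuation domain $D_Q$,
the ideal $\co(h)D_Q$ is principal and can be cancelled, and
$\co(g)D_Q=aD_Q$ for some coefficient $a$ of $g$. Hence $f/a$ and
$g/a$ lie in $D_Q[X]$. Choose $s\in D\setminus Q$ such that $sf/a$ and
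$sg/a$ lie in $D[X]$. Then $sg/a$ belongs to $A$ and has $s$ among its
coefficients.

Thus $\sum_{p\in A}\co(p)$ lies in no $Q\in\calM(\star)$. By
Lemma~\ref{lm:dense} (a) and (b), there are nonzero
$p_1,\dots,p_k\in A$ such that $\co(p_1)+\dots+\co(p_k)$ is dense. By
\eqref{eq:concat}, a concatenation $p$ of them lies in $A\cap N$. So
$z=(pz)/p\in\Na(D,\star)$.

\step{iv}{iii}
A nonzero finitely generated ideal $I$ of $\Na(D,\star)$ is generated
by nonzero polynomials $p_1,\dots,p_k\in D[X]$. Let $p$ be a
concatenation of them. By \eqref{eq:concat}, $p\in I$ and
$\co(p_i)\subseteq\co(p)$, so that
$p_i/p\in\Kr(D,\ts)=\Na(D,\star)$ for each $i$. Hence $p$ generates
$I$, and $I$ is invertible.

\step{iii}{i}
Let $F=(a_1,\dots,a_k)\in\f(D)$, with all $a_j\neq0$. The fractional
ideal $F\Na(D,\star)$ is invertible, so there are $z_i\in K(X)$ with
\[
a_1z_1+\dots+a_kz_k=1
\quad\text{and}\quad
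a_jz_i\in\Na(D,\star)\ \text{ for all } i,j .
\]
Choose $g\in N$ such that $ga_jz_i\in D[X]$ for all $i,j$. Then each
$gz_i$ is a polynomial with coefficients in $F^{-1}$. From
$g=\sum_i a_i(gz_i)$ we get $\co(g)\subseteq FF^{-1}$, and so
$FF^{-1}$ is dense.
\end{proof}

The same proof gives the complement stated in \cite[Remark 3.2]{FJS},
together with the B\'ezout property.

\begin{corollary}\label{co:bezout}
For any semistar operation $\star$ on $D$,
\[
\begin{array}{rl}
D\text{ is a P$\star$MD}
&\Leftrightarrow\ \Na(D,\star)=\Kr(D,\star)\\
&\Leftrightarrow\ \Na(D,\star)\text{ is a B\'ezout domain}.
\end{array}
\]
When these conditions hold, $\ts=\star_f$.
\end{corollary}

\begin{proof}
If $D$ is a P$\star$MD, then $\ts=\star_f$ by the proof of
(i) $\Rightarrow$ (vi). Hence $\Kr(D,\star)=\Kr(D,\ts)=\Na(D,\star)$.
If $\Na(D,\star)=\Kr(D,\star)$, the proof of (iv) $\Rightarrow$ (iii)
applies unchanged and shows that $\Na(D,\star)$ is a B\'ezout domain.
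Finally, a B\'ezout domain is Pr\"ufer, so the last condition implies
(iii).
\end{proof}

Taking for $\star$ the operation $E^v:=(E^{-1})^{-1}$, with $t:=v_f$
and $w:=\tilde v$, we recover the classical case (cf.\
\cite[Corollary 3.3]{FJS} and \cite{K}).

\begin{corollary}
A domain $D$ is a P$v$MD if and only if it is a P$w$MD, if and only if
$w$ is e.a.b., if and only if $\Na(D,v)=\Kr(D,w)$. In this case
$w=t$. \hfill$\square$
\end{corollary}

\begin{remark}\label{rk:sources}
We indicate, step by step, what is borrowed and what is saved.

\textbf{(1)} The first half of (i) $\Rightarrow$ (vi) is the Claim in
the proof of \cite[Theorem 3.1]{FJS}. The second half uses the
familiar device of multiplying by an inverse (cf.\
\cite[Section 1]{AAFZ} for star operations). It replaces the longest
step of \cite{FJS}, where $\ts=\star_f$ is obtained by representing
$\star_f$ through valuation overrings and identifying their
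extensions to $K(X)$ with localizations of the Nagata ring. The fact
behind (vi) $\Rightarrow$ (v), that a stable operation of finite type
equals $\ts$, is in \cite[Corollary 3.9]{FH}.

\textbf{(2)} The computation in (v) $\Rightarrow$ (ii) is the
classical one showing that cancellation of finitely generated ideals
forces the Pr\"ufer property (cf.\ \cite[Theorem 6.6]{LM} and
\cite[Section 24]{G}), carried out with $\ts$ in place of the
identity. It replaces Kaplansky's theorem. It also shows that in (v)
it suffices to be able to cancel the modules $(1,x)$.

\textbf{(3)} Concatenation goes back to Kronecker. It is the usual way
to show that a Kronecker function ring is B\'ezout
\cite[Section 32]{G}, and it is also used to find the maximal ideals
of a Nagata ring (cf.\ \cite{K,FL2,S}). In (ii) $\Rightarrow$ (iv) we
apply it to the denominators of a single rational function. This
replaces the comparison, made in \cite{FJS}, of the two
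representations $\Na(D,\star)=\bigcap D_Q(X)$ and
$\Kr(D,\ts)=\bigcap V(X)$, where $V$ ranges over the
$\ts$--valuation overrings.

\textbf{(4)} The step (iii) $\Rightarrow$ (i) is the flatness argument
for descending invertibility from the Nagata ring (cf.\
\cite{K,FP,S}), written out on elements.
\end{remark}

\end{document}
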